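\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rot}{rot}

\begin{document}
\title{A Short Proof of the Transition Theorem\\ for a Body in a Viscous Liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A body $\mathscr B$ translates with constant velocity through an unbounded Navier--Stokes liquid and then, within unit time, passes to another time-independent rigid motion. Galdi and Hishida proved that, for small velocities, a unique flow joins the two steady states, and they gave its rates of convergence. We prove their theorem in full by a short argument, based on $L^2$ bounds for the forcing and convective terms and on one splitting of the Duhamel integral.
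\end{abstract}
\noindent{\small{\bf Mathematics Subject Classification.} 35Q30, 76D05.}\smallskip\par
\noindent{\small{\bf Keywords.} Exterior Navier--Stokes flow, rotating body, transition problem, attainability, weak Lebesgue spaces.}

\section{Introduction}

Finn \cite{Finn} asked whether the flow around a body that is accelerated from rest to a constant velocity tends to the corresponding steady flow. For small velocities this ``starting problem'' was solved by Galdi, Heywood and Shibata \cite{GHS}. Later work treats sharper rates \cite{Ta21}, rotation \cite{Ta22}, time-periodic terminal states \cite{GH21} and large initial disturbances \cite{HM,Pa}. In the ``transition problem'' the initial state is itself a nontrivial steady flow $v_1$. Galdi and Hishida \cite{GH} solved it when $v_1$ is produced by a small translation $\gamma_1$, and the final flow $v_2$ by any small rigid motion $\gamma_2+\omega_0\times x$. We know of no other proof of their theorem.

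The argument in \cite{GH} is a contraction for an integral equation, built on the evolution operator $T(t,s)$ of Hansel and Rhandi \cite{HR}. It meets three obstacles. First, the force contains $(\omega_0\times x)\cdot\nabla v_2$. It is placed in $L^{3,\infty}$ by a cut-off, a correction of the divergence, and the $L^q$ theory of the rotating Oseen system \cite{GK}. Second, $T(t,s)$ is neither of parabolic type nor strongly continuous on $L^{3,\infty}$, and continuity in time is checked separately in several topologies. Third, $v_2$ may decay only like $|x|^{-1}$, which produces the non-integrable kernel $(t-s)^{-1}$. This is overcome by an integral estimate of Yamazaki's type \cite{Y} for $\nabla T(t,s)^*$ in Lorentz spaces, including its end-point case \cite[Theorem 2.2]{Hi20}.

Our purpose is to show that the first two obstacles can be avoided and that the third yields to Chebyshev's inequality. By the steady equation, the troublesome part of the force is a multiple of $\Delta v_2-\nabla{\sf p}_2$. It therefore lies in $L^2$, and this is all that is needed. Next, since $v_1$ is bounded, we may use a norm for which the convective term is also in $L^2$, with an integrable singularity at $t=0$. Its Duhamel integral is then automatically continuous, and every continuity statement in the theorem follows from continuity in a single Lebesgue space. Finally, we cut the Duhamel integral at time $t-\tau$ and estimate the two pieces once (Lemma \ref{split}). The choice $\tau=t$ gives the $L^3$ bound and the initial condition, $\tau=1$ serves for both the maximum and the gradient, and varying $\tau$ gives the critical weak-type bound and uniqueness.

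The variable cut is Meyer's device for the whole space \cite{Me}, as is its use for uniqueness; see also \cite{OT}. The cut at $t-1$, together with the estimates of $T(t,s)P\Div$, comes from \cite{GH21,GH}. The continuation step in the uniqueness proof is adapted from \cite{Ta22,GH}, and the time-weighted norms follow Kato \cite{Ka}. We use no lemma of \cite{GH}. We quote only two results, both also used there: the Lebesgue-space estimates of $T(t,s)$, and the existence and decay of small steady flows.

Sections \ref{form} and \ref{result} describe the problem and the theorem. Section \ref{pre} records the quoted results and their immediate consequences, and Section \ref{proof} contains the proof. Remark \ref{spin} explains how the same proof covers an initially rotating body, a case left open in \cite{GH}.

\section{Formulation of the Problem}\label{form}

We keep the setting of \cite{GH}. The liquid fills an exterior domain $\Omega=\mathbb R^3\setminus\mathscr B$ of class $C^2$, with $\mathscr B\subset\{|x|<1\}$. In a frame attached to $\mathscr B$, the steady flow due to a constant rigid motion $a+c\times x$ solves
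\begin{equation}\label{steady}
\begin{gathered}
(v-a-c\times x)\cdot\nabla v+c\times v=\Delta v-\nabla{\sf p},\qquad \Div v=0\quad\text{in }\Omega,\\
v=a+c\times x\ \text{ on }\partial\Omega,\qquad v\to0\ \text{ as }|x|\to\infty .
\end{gathered}
\end{equation}
Let $(v_1,{\sf p}_1)$ and $(v_2,{\sf p}_2)$ be the small solutions (Proposition \ref{prop-steady}) for $(a,c)=(\gamma_1,0)$ and $(a,c)=(\gamma_2,\omega_0)$. Take $\psi\in C^1(\mathbb R;[0,1])$ with $\psi=0$ for $t\le0$ and $\psi=1$ for $t\ge1$, and put
\[
V=(1-\psi)\gamma_1+\psi(\gamma_2+\omega_0\times x),\qquad \omega=\psi\,\omega_0 .
\]
One wants to show that $v(t)\to v_2$ as $t\to\infty$, where
\[
\begin{gathered}
\partial_tv+(v-V)\cdot\nabla v+\omega\times v=\Delta v-\nabla{\sf p},\qquad\Div v=0\quad\text{in }\Omega\times(0,\infty),\\
v=V\ \text{ on }\partial\Omega,\qquad v\to0\ \text{ as }|x|\to\infty,\qquad v(0)=v_1 .
\end{gathered}
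\]
Fix $\zeta\in C_0^\infty(\{|x|<2\})$ with $\zeta=1$ for $|x|<1$, and write
\[
v=w+U,\qquad U=b+\psi v_2,\qquad b=\tfrac12(1-\psi)\rot(\zeta\,\gamma_1\times x).
\]
Then $w$ is solenoidal, vanishes on $\partial\Omega$, starts from $v_0=v_1-b(0)$, and satisfies
\[
\partial_tw-\Delta w-V\cdot\nabla w+\omega\times w+\nabla({\sf p}-\psi{\sf p}_2)=g-\Div(Fw).
\]
Here $\Div(u\otimes z)=z\cdot\nabla u$ for solenoidal $z$, and
\begin{align}
Fw&=w\otimes w+w\otimes U+U\otimes w,\notag\\
g&=f-\partial_tb+\Delta b+(V-b)\cdot\nabla b-\omega\times b-\psi(v_2\cdot\nabla b+b\cdot\nabla v_2),\label{g}\\
f&=-\psi'v_2+(\psi-\psi^2)\big[(v_2+\gamma_1-\gamma_2-\omega_0\times x)\cdot\nabla v_2+\omega_0\times v_2\big].\label{f}
\end{align}

\section{Statement of the main result}\label{result}

All function spaces are taken over $\Omega$. We write $\|\cdot\|_p$ and $\|\cdot\|_{(p,\infty)}$ for the norms of $L^p$ and of the weak space $L^{p,\infty}$, with $L^{\infty,\infty}=L^\infty$. For $1<p<\infty$ the Helmholtz projection $P$ is bounded on both spaces, with ranges $L^p_\sigma$ and $L^{p,\infty}_\sigma$ \cite{BM}. We use real interpolation, H\"older's inequality in weak spaces, and the inequality
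\begin{equation}\label{interp}
\|u\|_r\le C\|u\|_{(r_0,\infty)}^{1-\theta}\|u\|_{(r_1,\infty)}^{\theta},\qquad 1<r_0<r<r_1\le\infty,\quad \frac1r=\frac{1-\theta}{r_0}+\frac\theta{r_1};
\end{equation}
see \cite{BL}. For $1<p\le\infty$, $L^{p,\infty}$ is the dual of a space in which $C_0^\infty$ is dense, and $C_{w^*}$ denotes weak-$*$ continuity. Time integrals are understood by testing with $C_0^\infty$, so that Minkowski's inequality holds in all these norms. By Pettis's theorem, such an integral is a Bochner integral in $L^r$, $1<r<\infty$, whenever the $L^r$ norm of the integrand is integrable.

Let $T(t,s)$, $t\ge s\ge0$, be the solution operator of
\[
\partial_tu=P[\Delta u+V\cdot\nabla u-\omega\times u],\qquad u|_{\partial\Omega}=0,
\]
on the spaces $L^p_\sigma$ \cite{HR}. On tensor fields $G$ the operator $T(t,s)P\Div$ is defined, as usual, by
\begin{equation}\label{dual}
\langle T(t,s)P\Div G,\varphi\rangle=-\langle G,\nabla T(t,s)^*P\varphi\rangle,\qquad\varphi\in C_0^\infty .
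\end{equation}
The problem for $w$ becomes\footnote{In \cite{GH} the term $\Psi w$ is written with a plus sign. The theorem and the proof below hold word for word with either sign.}
\begin{equation}\label{IE}
w=w_0-\Psi w,
\end{equation}
where
\[
w_0(t)=T(t,0)v_0+\int_0^tT(t,s)Pg(s)\,ds,\qquad(\Psi w)(t)=\int_0^tT(t,s)P\Div(Fw)(s)\,ds .
\]

\begin{definition}[\cite{GH}]\label{def}
A global solution is a function $w\in C_{w^*}((0,\infty);L^{3,\infty}_\sigma)$ such that $\|w(t)-v_0\|_{(3,\infty)}\to0$ as $t\to0$ and, for each $t>0$, $(\Psi w)(t)$ is a Bochner integral in $L^{3,\infty}_\sigma$ and \eqref{IE} holds in that space.
\end{definition}

\begin{theorem}\label{main}
For $\gamma_1,\gamma_2,\omega_0\in\mathbb R^3$ put
\[
D=|\gamma_1|^{1/2}+|\gamma_2|+|\omega_0|,\qquad\kappa=(1+\sup|\psi'|)\,D .
\]
Let $0<\varepsilon<\frac14$ and $q_0=\frac3{2\varepsilon}$. There is $\delta=\delta(\varepsilon,\Omega)\in(0,1]$ such that, if $\kappa\le\delta$, then \eqref{IE} has a global solution $w$ with
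\begin{equation}\label{class}
\begin{gathered}
w\in C((0,\infty);L^r_\sigma)\quad(3<r<\infty),\\
w\in C_{w^*}((0,\infty);L^\infty),\qquad\nabla w\in C_{w^*}((0,\infty);L^{3,\infty}),
\end{gathered}
\end{equation}
\begin{equation}\label{bound}
\sup_{t\ge0}\|w(t)\|_{(3,\infty)}\le C(\varepsilon,\Omega)\,\kappa,
\end{equation}
and, as $t\to\infty$,
\begin{equation}\label{decay}
\begin{gathered}
\|w(t)\|_r=\begin{cases}O(t^{-\frac12+\frac3{2r}}),&3<r\le q_0,\\ O(t^{-\frac12+\varepsilon}),&q_0<r\le\infty,\end{cases}\\
\|w(t)\|_{(q_0,\infty)}+\|\nabla w(t)\|_{(3,\infty)}=O(t^{-\frac12+\varepsilon}).
\end{gathered}
\end{equation}
Every global solution that belongs to $L^\infty_{\rm loc}(0,\infty;L^{r,\infty}_\sigma)$ for some $r\in(3,\infty)$ is equal to $w$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.1]{GH}. That statement has an extra factor $\log t$ at $r=q_0$, which disappears here simply because we work with the exponent $2q_0$. It also has a second condition $\kappa\le\widetilde\delta(\Omega)$ for uniqueness. With our $\delta$ one may take $\widetilde\delta=1$.
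\end{remark}

\section{Preparatory results}\label{pre}

From now on $\kappa\le1$, and $C$ depends only on $\Omega$ and the exponents involved. The translational and angular velocities of $\mathscr B$, and their Lipschitz constants in $t$, are then at most $1$. Hence the following result applies with uniform constants; see \cite[Propositions 2.1, 2.2 and Theorem 2.1]{Hi20} and, for the boundary condition, \cite[Subsection 2.3]{Hi18}.

\begin{proposition}[\cite{HR,Hi18,Hi20}]\label{prop-T}
Let $1<p<\infty$. The operators $T(t,s)$ form a strongly continuous evolution family on $L^p_\sigma$, consistent in $p$, and $T(t,s)^*$ maps solenoidal test fields into $W^{1,2}_0$. For $\tau=t-s>0$ and $h\in L^p_\sigma$,
\begin{align}
\|T(t,s)h\|_r&\le C\tau^{\frac3{2r}-\frac3{2p}}\|h\|_p&&\text{if }p\le r\le\infty,\label{T1}\\
\|\nabla T(t,s)h\|_p+\|\nabla T(t,s)^*h\|_p&\le C\tau^{-\frac12}\|h\|_p&&\text{if }p\le3\text{ or }\tau\le1.\label{T2}
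\end{align}
\end{proposition}

The next result is \cite[Theorem 1 and Remark 2]{GS}. For its last assertion, which is classical, see \cite[Chapter X]{Ga} or \cite[Theorem 1.1]{Ta21}.

\begin{proposition}[\cite{GS}]\label{prop-steady}
There is $\delta'=\delta'(\Omega)\in(0,1]$ such that, for $|a|+|c|\le\delta'$, problem \eqref{steady} has a unique solution with
\[
\sup_{x\in\Omega}(1+|x|)|v(x)|+\|\nabla v\|_2+\|\nabla^2v\|_2+\|\nabla{\sf p}\|_2\le C(|a|+|c|).
\]
If $c=0$, then $v\in L^3$.
\end{proposition}

We note two consequences of Proposition \ref{prop-T}. By \eqref{T2} and density, $T(t,s)^*L^2_\sigma\subset W^{1,2}_0$ for $t>s$. So if $G$ and $\Div G$ belong to $L^2$, then \eqref{dual} agrees with $T(t,s)P$ applied to the field $\Div G$. Also, strong continuity and dominated convergence give, for $1<p<\infty$,
\begin{equation}\label{cont}
h\in L^1_{\rm loc}([0,\infty);L^p)\quad\Longrightarrow\quad\int_0^tT(t,s)Ph(s)\,ds\in C([0,\infty);L^p_\sigma).
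\end{equation}

The maximum and the gradient obey the same estimates, and we treat them together by setting
\[
N(u)=\|u\|_\infty+\|\nabla u\|_{(3,\infty)} .
\]

\begin{lemma}\label{linear}
Let $\tau=t-s>0$, $1<p<r\le\infty$, $0<\eta<\frac14$, and $T=T(t,s)$. Then
\begin{align}
\|TPh\|_{(p,\infty)}+\tau^{\frac3{2p}-\frac3{2r}}\|TPh\|_r&\le C\|h\|_{(p,\infty)},\label{L1}\\
N(TPh)&\le C\tau^{-\frac3{2p}}\|h\|_{(p,\infty)}\qquad(p<3),\label{L2}\\
N(TPh)&\le C\tau^{-\frac12}(1+\tau)^\eta\|h\|_{(3,\infty)}.\label{L3}
\end{align}
If $\frac32<p<3$, or if $p=\frac32$ and $\tau\le1$, then
\begin{equation}\label{L4}
\tau^{-\frac3{2r}}\|TP\Div G\|_r+N(TP\Div G)\le C\tau^{-\frac12-\frac3{2p}}\|G\|_{(p,\infty)} .
\end{equation}
\end{lemma}

\begin{proof}
Interpolating \eqref{T1} between exponents on either side of $p$ gives \eqref{L1}; for the second term the target $L^r$ is kept fixed. This also gives the $L^\infty$ parts of \eqref{L2} and \eqref{L3}. For the gradient in \eqref{L2}, write $T=T(t,s')T(s',s)$ with $s'=\frac{t+s}2$, and use \eqref{L1} with $r=3$ followed by \eqref{T2} in $L^3$.

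On $L^6_\sigma$ the norm of $\nabla T$ is at most $C\tau^{-1/2}(1+\tau)^{1/2}$: for $\tau>1$, write $T=T(t,t-1)T(t-1,s)$. Interpolating this with \eqref{T2} in $L^{p_0}$, where $\frac13=\frac{1-2\eta}{p_0}+\frac{2\eta}6$ and so $2<p_0<3$, gives \eqref{L3}.

By \eqref{dual} and \eqref{T2}, $TP\Div:L^p\to L^p_\sigma$ has norm at most $C\tau^{-1/2}$ if $p\ge\frac32$ or $\tau\le1$. By interpolation the same bound holds in $L^{p,\infty}$ if $p>\frac32$ or $\tau\le1$. Use it on $(s,s')$, and then \eqref{L1} and \eqref{L2} on $(s',t)$, to obtain \eqref{L4}.
\end{proof}

\begin{lemma}\label{data}
Let $\kappa\le\delta'$. Then $v_0\in L^3_\sigma$, and $g=g_1+g_2$ with $g_1=g_2=0$ for $t\ge1$. For all $t\ge0$, the fields $v_0$, $U(t)$ and $g_1(t)$ have norm at most $C\kappa$ in $L^{3,\infty}\cap L^\infty$, and
\[
\|\nabla U(t)\|_2+\|g_2(t)\|_2\le C\kappa .
\]
\end{lemma}

\begin{proof}
Put $g_1=-\psi'v_2$. By the equation \eqref{steady} for $v_2$, formula \eqref{f} reads
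\[
f=g_1+(\psi-\psi^2)\,(\Delta v_2-\nabla{\sf p}_2+\gamma_1\cdot\nabla v_2).
\]
The field $b$ is supported in $\{|x|<2\}$ and vanishes for $t\ge1$. Since $|\gamma_1|\le D$, we have $|b|+|\nabla b|+|\nabla^2b|+|\partial_tb|\le C\kappa$. The field $v_0$ is solenoidal and vanishes on $\partial\Omega$. All the assertions now follow from \eqref{g} and Proposition \ref{prop-steady}.
\end{proof}

\begin{remark}\label{spin}
Section \ref{proof} uses only these properties of the data, and this allows an initial rotation; compare \cite[Remark 4.1]{GH}. Let $v_1$ correspond to $V_1=\gamma_1+\omega_1\times x$. Put $V_2=\gamma_2+\omega_0\times x$, $V=(1-\psi)V_1+\psi V_2$ and $\omega=(1-\psi)\omega_1+\psi\omega_0$, and add $|\omega_1|$ to $D$. We bring in $v_2$ only after $\mathscr B$ has reached its final motion. With $\chi(t)=\psi(t-1)$ and $V-\chi V_2=a(t)+c(t)\times x$, take
\[
U=b+\chi v_2,\qquad b=\tfrac12\rot\big(\zeta\,(a\times x-|x|^2c)\big).
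\]
Since $V=V_2$ whenever $\chi\ne0$, formula \eqref{g} holds with $\chi$ in place of $\psi$ and with $f=-\chi'v_2+(\chi-\chi^2)\,v_2\cdot\nabla v_2$. Lemma \ref{data} therefore remains true with two changes. The force vanishes only for $t\ge2$, which is immaterial. The field $v_0$ need not lie in $L^3$, a property used only to show that $T(t,0)v_0\to v_0$ in $L^{3,\infty}$. Thus Theorem \ref{main} holds for the resulting integral equation, with the initial condition read as $\|w(t)-T(t,0)v_0\|_{(3,\infty)}\to0$.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{proof}

Assume $\kappa\le\delta'$. For fixed $t>0$, let $k(s)=(t/s)^{1/2}$ on $(0,t)$. All integrands are extended by zero to $s\le0$. For $\alpha>0$ and every $\tau>0$,
\begin{equation}\label{elem}
\int_{t-\tau}^t(t-s)^{\alpha-1}k(s)\,ds\le C\tau^\alpha,\qquad\int_{-\infty}^{t-\tau}(t-s)^{-\alpha-1}k(s)\,ds\le C\tau^{-\alpha}.
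\end{equation}
Indeed, $k\le\sqrt2$ on $(t/2,t)$. The interval $(0,t/2)$ contributes at most $Ct^\alpha$ to the first integral, and only if $\tau>t/2$. It contributes at most $Ct^{-\alpha}$ to the second, and only if $\tau<t$.

\begin{lemma}\label{split}
Let $3\le q<\infty$, $\frac1p=\frac13+\frac1q$, $\eta=\frac3{2q}$ and $p<r<q$. Suppose that $\|G(s)\|_{(p,\infty)}\le Mk(s)$ on $(0,t)$. If $q=3$, suppose also that $G(s)=0$ for $s<t-1$. Put $H(s)=T(t,s)P\Div G(s)$. Then, for every $\tau>0$,
\begin{equation}\label{pieces}
\int_{t-\tau}^t\|H(s)\|_r\,ds\le CM\tau^{\frac3{2r}-\eta},\qquad\int_{-\infty}^{t-\tau}N(H(s))\,ds\le CM\tau^{-\eta}.
\end{equation}
Moreover,
\begin{equation}\label{weak}
\Big\|\int_0^tH(s)\,ds\Big\|_{(q,\infty)}\le CM .
\end{equation}
\end{lemma}

\begin{proof}
Since $\frac12+\frac3{2p}=1+\eta$, \eqref{pieces} follows from \eqref{L4} and \eqref{elem}. Let $C_0$ be its constant. Given $\lambda>0$, choose $\tau$ so that $C_0M\tau^{-\eta}=\lambda$. By \eqref{pieces}, $u=\int_0^tH\,ds$ is the sum of a field with $L^r$ norm at most $\lambda\tau^{\frac3{2r}}$ and a field bounded by $\lambda$. Chebyshev's inequality gives
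\[
|\{|u|>2\lambda\}|\le\tau^{3/2}=(C_0M/\lambda)^q,
\]
which is \eqref{weak}.
\end{proof}

For the existence proof we take $q=2q_0$, so that $\eta=\varepsilon/2$ and $2<p<3$. Set
\[
\mu(t)=(1+t)^{\eta-\frac12},\qquad\rho(t)=t^{-\frac12}(1+t)^\eta .
\]
Then $\mu\le\min\{1,\rho\}$. Since $s^{1/2}\mu(s)$ and $s^{1/2}\rho(s)$ are increasing,
\begin{equation}\label{weights}
\mu(s)\le\mu(t)k(s),\qquad\rho(s)\le\rho(t)k(s)\qquad(0<s<t).
\end{equation}
Let $X$ be the space of all $w\in C([0,\infty);L^4_\sigma)$ for which
\[
\|w\|_X=\sup_{t>0}\Big(\|w(t)\|_{(3,\infty)}+\frac{\|w(t)\|_{(q,\infty)}}{\mu(t)}+\frac{N(w(t))}{\rho(t)}\Big)<\infty .
\]
By \eqref{interp} this norm controls $\sup_t\|w(t)\|_4$, and so $X$ is complete.

\begin{lemma}\label{nonlinear}
$\Psi$ maps $X$ into itself, and
\[
\|\Psi w_1-\Psi w_2\|_X\le CK,\qquad K=(\kappa+\|w_1\|_X+\|w_2\|_X)\,\|w_1-w_2\|_X .
\]
For $w\in X$, $(\Psi w)(t)$ is a Bochner integral in $L^3_\sigma$ and tends to $0$ in $L^3$ as $t\to0$.
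\end{lemma}

\begin{proof}
With $z=w_1-w_2$ and $G=Fw_1-Fw_2$ we have
\[
G=z\otimes(w_1+U)+(w_2+U)\otimes z,\qquad\Div G=(w_1+U)\cdot\nabla z+z\cdot\nabla w_2+z\cdot\nabla U .
\]
Each factor in $G$ lies in $L^4$, so $G(s)\in L^2$. H\"older's inequality and Lemma \ref{data} give
\begin{equation}\label{G}
\|G(s)\|_{(p,\infty)}\le CK\mu(s),\qquad\|\Div G(s)\|_2\le CK\rho(s).
\end{equation}
In the first bound, $z$ is taken in $L^{q,\infty}$ and the other factor in $L^{3,\infty}$. In the second, the last term of $\Div G$ is at most $\|z\|_\infty\|\nabla U\|_2$. Each of the other two terms is a field in $L^{3,\infty}\cap L^{q,\infty}$ times a gradient in $L^{3,\infty}$, and is therefore controlled in $L^{3/2,\infty}\cap L^{p,\infty}\subset L^2$.

Let $u=\Psi w_1-\Psi w_2$. By \eqref{weights} and \eqref{G}, Lemma \ref{split} applies with $M=CK\mu(t)$ and $r=3$. The first bound in \eqref{pieces} with $\tau=t$, and \eqref{weak}, give
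\begin{equation}\label{three}
\|u(t)\|_3\le\int_0^t\|H(s)\|_3\,ds\le CK\Big(\frac t{1+t}\Big)^{\frac12-\eta},\qquad\|u(t)\|_{(q,\infty)}\le CK\mu(t).
\end{equation}
To estimate $N(u(t))$, use the second bound in \eqref{pieces} with $\tau=1$ for $s<t-1$. For $s>t-1$, apply \eqref{L2} to $\Div G(s)\in L^2$. By \eqref{weights} and \eqref{elem},
\[
N(u(t))\le CK\mu(t)+CK\rho(t)\int_{t-1}^t(t-s)^{-\frac34}k(s)\,ds\le CK\rho(t).
\]
Finally, $u\in C([0,\infty);L^2_\sigma)$ by \eqref{G} and \eqref{cont}. Since $u$ is bounded in $L^{q,\infty}$, it is continuous in $L^4_\sigma$ by \eqref{interp}. Hence $u\in X$ and $\|u\|_X\le CK$. The remaining assertions follow from \eqref{three} with $w_2=0$, because $\Psi0=0$.
\end{proof}

\begin{lemma}\label{top}
We have $w_0\in X$, $\|w_0\|_X\le C\kappa$, and $\|w_0(t)-v_0\|_{(3,\infty)}\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
The field $v_0$ has norm at most $C\kappa$ in both $L^{3,\infty}$ and $L^q$. By \eqref{T1} and \eqref{L1}, $\|T(t,0)v_0\|_q\le C\kappa\min\{1,t^{\eta-1/2}\}$. Together with \eqref{L1} and \eqref{L3}, this gives $\|T(\cdot,0)v_0\|_X\le C\kappa$. Since $v_0\in L^3_\sigma\cap L^4_\sigma$, the function $T(\cdot,0)v_0$ is continuous on $[0,\infty)$ in both spaces.

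For $j=1,2$ and $\tau=t-s$, Lemmas \ref{linear} and \ref{data} give
\begin{align*}
\|T(t,s)Pg_j(s)\|_{(3,\infty)}&\le C\kappa\,(1+\tau^{-\frac14}),\\
\|T(t,s)Pg_j(s)\|_q+N(T(t,s)Pg_j(s))&\le C\kappa\,(\tau^{\eta-\frac12}+\tau^{-\frac34}).
\end{align*}
For $0\le\alpha<1$, the integral $\int_0^{\min\{1,t\}}(t-s)^{-\alpha}ds$ is at most $C(1+t)^{-\alpha}$ and tends to $0$ with $t$. Hence $\int_0^tT(t,s)Pg_j\,ds$ has $X$-norm at most $C\kappa$ and tends to $0$ in $L^{3,\infty}$ as $t\to0$. By \eqref{cont} it is continuous in $L^4_\sigma$ if $j=1$. If $j=2$ it is continuous in $L^2_\sigma$, and then in $L^4_\sigma$ by \eqref{interp}.
\end{proof}

Uniqueness rests on the case $q=3$ of Lemma \ref{split}.

\begin{lemma}\label{unique}
There is $c_*=c_*(\Omega)>0$ with the following property. If $w$ and $\widetilde w$ are global solutions in $L^\infty_{\rm loc}(0,\infty;L^{\ell,\infty}_\sigma)$ for some $\ell\in(3,\infty)$, and $\sup_t\|w(t)+U(t)\|_{(3,\infty)}\le c_*$, then $\widetilde w=w$.
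\end{lemma}

\begin{proof}
The difference $z=\widetilde w-w$ satisfies
\[
z(t)=-\int_0^tT(t,s)P\Div G(s)\,ds,\qquad G=z\otimes z+z\otimes(w+U)+(w+U)\otimes z .
\]
By Definition \ref{def} and the uniform boundedness principle, $m(t)=\sup_{0<s\le t}\|z(s)\|_{(3,\infty)}$ is finite. Suppose that $t_0=\sup\{t\ge0:z=0\text{ on }(0,t)\}$ is finite. Lemma \ref{split} with $(p,r,q)=(\frac32,2,3)$ gives
\[
0<m(t)\le C_1\,(m(t)+c_*)\,m(t)\qquad(t_0<t\le t_0+1),
\]
where $C_1=C_1(\Omega)$. With $c_*=1/(2C_1)$ it follows that $m(t)\ge c_*$ for these $t$.

This is impossible, because $m(t)\to0$ as $t\downarrow t_0$. If $t_0=0$, that is the initial condition. If $t_0>0$, then $G$ is essentially bounded on $(t_0,t_0+1)$ in the weak space of exponent $(\frac13+\frac1\ell)^{-1}$. By \eqref{L4}, $\|z(t)\|_3$ is then at most a constant times $\int_{t_0}^t(t-s)^{-\frac12-\frac3{2\ell}}ds$, which tends to $0$.
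\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{top}, $\|w_0\|_X\le c_0\kappa$ with $c_0=c_0(\varepsilon,\Omega)$. If $\delta(\varepsilon,\Omega)\le\delta'$ is small enough, Lemma \ref{nonlinear} shows that $\Psi$ has Lipschitz constant at most $\frac12$ on the ball $\|w\|_X\le2c_0\kappa$. Since $\Psi0=0$, the map $w\mapsto w_0-\Psi w$ is a contraction of this ball into itself. Its fixed point $w$ solves \eqref{IE} and satisfies \eqref{bound}. The same two lemmas give the Bochner integrability and the initial condition.

The function $w$ is continuous in $L^4_\sigma$, and $\|w\|_{(3,\infty)}+N(w)$ is locally bounded on $(0,\infty)$. By \eqref{interp}, $w$ is continuous on $(0,\infty)$ in $L^r_\sigma$ for $3<r<\infty$. By density of test functions in the preduals, $w$ is weak-$*$ continuous in $L^{3,\infty}$ and $L^\infty$, and $\nabla w$ is weak-$*$ continuous in $L^{3,\infty}$. Thus $w$ is a global solution of class \eqref{class}.

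For $3<r<q$, inequality \eqref{interp} between $L^{3,\infty}$ and $L^{q,\infty}$ gives $\|w(t)\|_r\le C\kappa(1+t)^{-\frac12+\frac3{2r}}$. This includes $r=q_0$. In addition, $N(w(t))\le C\kappa\rho(t)=O(t^{-\frac12+\frac\varepsilon2})$. Interpolation between $L^{q_0}$ and $L^\infty$ gives the remaining cases of \eqref{decay}.

Finally, $\sup_t\|w(t)+U(t)\|_{(3,\infty)}\le C\kappa\le c_*$ after a further reduction of $\delta(\varepsilon,\Omega)$. By \eqref{class}, $w\in L^\infty_{\rm loc}(0,\infty;L^{\ell,\infty}_\sigma)$ for every $\ell\in(3,\infty)$, so Lemma \ref{unique} gives the uniqueness assertion.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces}, Springer, Berlin, 1976.
\bibitem{BM} W. Borchers and T. Miyakawa, On stability of exterior stationary Navier--Stokes flows, \emph{Acta Math.} 174 (1995), 311--382.
\bibitem{Finn} R. Finn, Stationary solutions of the Navier--Stokes equations, \emph{Proc. Sympos. Appl. Math.} 17 (1965), 121--153.
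\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, New York, 2011.
\bibitem{GHS} G. P. Galdi, J. G. Heywood and Y. Shibata, On the global existence and convergence to steady state of Navier--Stokes flow past an obstacle that is started from rest, \emph{Arch. Rational Mech. Anal.} 138 (1997), 307--318.
\bibitem{GH21} G. P. Galdi and T. Hishida, Attainability of time-periodic flow of a viscous liquid past an oscillating body, \emph{J. Evol. Equ.} 21 (2021), 2877--2890.
\bibitem{GH} G. P. Galdi and T. Hishida, The transition problem between time-independent motions of a body in a viscous liquid, arXiv:2503.00571.
\bibitem{GK} G. P. Galdi and M. Kyed, A simple proof of $L^q$-estimates for the steady-state Oseen and Stokes equations in a rotating frame. Part I: Strong solutions, \emph{Proc. Amer. Math. Soc.} 141 (2013), 573--583.
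\bibitem{GS} G. P. Galdi and A. L. Silvestre, The steady motion of a Navier--Stokes liquid around a rigid body, \emph{Arch. Rational Mech. Anal.} 184 (2007), 371--400.
\bibitem{HR} T. Hansel and A. Rhandi, The Oseen--Navier--Stokes flow in the exterior of a rotating obstacle: the non-autonomous case, \emph{J. Reine Angew. Math.} 694 (2014), 1--26.
\bibitem{Hi18} T. Hishida, Large time behavior of a generalized Oseen evolution operator, with applications to the Navier--Stokes flow past a rotating obstacle, \emph{Math. Ann.} 372 (2018), 915--949.
\bibitem{Hi20} T. Hishida, Decay estimates of gradient of a generalized Oseen evolution operator arising from time-dependent rigid motions in exterior domains, \emph{Arch. Rational Mech. Anal.} 238 (2020), 215--254.
\bibitem{HM} T. Hishida and P. Maremonti, Navier--Stokes flow past a rigid body: attainability of steady solutions as limits of unsteady weak solutions, starting and landing cases, \emph{J. Math. Fluid Mech.} 20 (2018), 771--800.
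\bibitem{Ka} T. Kato, Strong $L^p$-solutions of the Navier--Stokes equation in $\mathbb R^m$, with applications to weak solutions, \emph{Math. Z.} 187 (1984), 471--480.
\bibitem{Me} Y. Meyer, Wavelets, paraproducts, and Navier--Stokes equations, in \emph{Current Developments in Mathematics 1996}, International Press, 105--212.
\bibitem{OT} T. Okabe and Y. Tsutsui, Remark on the strong solvability of the Navier--Stokes equations in the weak $L^n$ space, arXiv:1711.08741.
\bibitem{Pa} F. Palma, Navier--Stokes flow past a translating body: attainability of the steady state as limit of an $L^p$ weak solution, arXiv:2610.28150.
\bibitem{Ta21} T. Takahashi, Existence of a stationary Navier--Stokes flow past a rigid body, with application to starting problem in higher dimensions, \emph{J. Math. Fluid Mech.} 23 (2021); arXiv:2009.05321.
\bibitem{Ta22} T. Takahashi, Attainability of a stationary Navier--Stokes flow around a rigid body rotating from rest, \emph{Funkcial. Ekvac.} 65 (2022), 111--138.
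\bibitem{Y} M. Yamazaki, The Navier--Stokes equations in the weak-$L^n$ space with time-dependent external force, \emph{Math. Ann.} 317 (2000), 635--675.
\end{thebibliography}

\end{document}
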